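\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Attribute network models:\\ a short proof of local weak convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In many models of social networks, a newcomer chooses its contacts according to
both their degrees and their attributes. Antunes, Banerjee, Bhamidi and Pipiras
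proved that, with finitely many attributes, such networks have an almost sure
local weak limit, described by a multi-type branching process stopped at an
exponential time.

We give a short, self-contained proof that covers trees and networks with
attribute-dependent out-degrees at once. The strong law for martingales with
bounded increments removes the noise. The remaining error in the subtree counts
evolves by a substochastic matrix, so its $\ell^1$ norm grows by only $o(1)$ per
step. The proof needs no formula for the limit law, no induction on subtrees and
no convergence theorem for stochastic approximation. We also recover the
attribute-independent tail exponent of PageRank by optional stopping.
\end{abstract}

\section{Introduction}

People in a social network tend to link to those who are already popular, and to
those who resemble them. Growing graphs that combine the two effects are used to
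study how minorities fare under ranking algorithms \cite{Avin,Karimi}. Scores
such as PageRank depend on more than the degree of a vertex, so their analysis
calls for the limit of the whole neighborhood of a typical vertex. Antunes,
Banerjee, Bhamidi and Pipiras \cite{ABBP} identified this limit for the model
below. Our aim is a simpler proof of their theorem.

\begin{defn}[Attributed preferential attachment]\label{def:model}
Fix a probability vector $\pi$ on the set of types $[K]=\{1,\dots,K\}$, a
$K\times K$ matrix $\kappa$, and positive integers $m_1,\dots,m_K$. Assume
$\pi_a>0$ and $\kappa_{ab}>0$ for all $a,b$. Let $\cG_0$ be a finite connected
graph on $n_0$ vertices, each with a type $a(v)$. If $n_0=1$, its vertex starts
with degree one.

To form $\cG_{n+1}$, add a vertex $v_{n+1}$ whose type $b$ is drawn from $\pi$
independently of the past. It sends out $m_b$ directed edges. Their endpoints are
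conditionally independent, and each equals $v\in\cG_n$ with probability
\[
\frac{\kappa_{a(v)b}\deg(v,n)}{\sum_{u\in\cG_n}\kappa_{a(u)b}\deg(u,n)},
\]
where $\deg(\cdot,n)$ is the total degree in $\cG_n$.
\end{defn}

We call $v_1,v_2,\dots$ the \emph{arrivals} and write $\cF_n$ for the history up
to time $n$. The edges of $\cG_0$ carry any fixed orientation. Constant $m$ gives
the finite-type model of Jordan \cite{Jordan}, and $K=1$ gives the
Barab\'asi--Albert model \cite{BA}.

\subsection{Motivation for this work and analysis}

The proof in \cite{ABBP} has four stages.
\begin{enumerate}
\item[(a)] The degree shares of the types converge. This is Jordan's argument,
which rests on a general convergence theorem for stochastic approximation
\cite[Proposition 2.18]{Pemantle}.
\item[(b)] The limit law is written as a sum over birth orders, and a recursion
is extracted from this formula.
\item[(c)] Subtree frequencies converge to the solution of the recursion. This is
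an induction on the subtree, with a second stochastic approximation lemma applied
at each step.
\item[(d)] Results of Aldous \cite{Aldous} are adapted to pass from subtrees to
full neighborhoods.
\end{enumerate}
Stages (a)--(c) are then adapted to networks that are not trees.

Our proof is built around two equations. Let the row vector $N_n$ count the small
subtrees of each shape, let $A$ be the generator of the limiting branching
process, and let $\varpi$ be the claimed limit. Then
\[
\E[N_{n+1}-N_n\mid\cF_n]=\pi+\frac{N_nA}{2n}+o(1),
\qquad\qquad
\varpi=\pi+\frac{\varpi A}{2}.
\]
The first equation comes from the attachment rule and (a). The second is an
integration by parts. Remove the martingale part of $N_n$ and subtract $n\varpi$.
What remains satisfies
\[
e_{n+1}=e_n\Big(I+\frac{A}{2n}\Big)+o(1).
\]
The matrix is substochastic, so $e_n=o(n)$. This replaces (b) and (c), for all
subtrees and all out-degrees at once. Removing the martingale part also reduces
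(a) to a deterministic descent argument, and (d) is a direct count. All steps are
proved below, and no result of \cite{ABBP}, \cite{Jordan} or \cite{Aldous} is
assumed.

\subsection{Organization of the paper}

Section~\ref{sec:def} constructs the limit and defines the modes of convergence.
Sections~\ref{sec:tree} and~\ref{sec:nontree} state the results, and
Section~\ref{sec:disc} discusses related work. The proofs follow.

\section{Constructions and basic definitions}\label{sec:def}

\subsection{The limiting branching process}

Put $w_b=m_b\pi_b$ and $\bar m=\max_b m_b$. For $y\in(0,\infty)^K$ define
\begin{gather*}
z_b(y)=\sum_a y_a\kappa_{ab},\qquad
\phi_{ab}(y)=\frac{\kappa_{ab}w_b}{z_b(y)},\qquad
\phi_a(y)=\sum_b\phi_{ab}(y),\\
V(y)=\sum_a y_a-\frac12\sum_b w_b\big(\log y_b+\log z_b(y)\big).
\end{gather*}
Differentiation gives
\begin{equation}\label{eq:grad}
w_a+y_a\phi_a(y)=2y_a\big(1-\partial_aV(y)\big).
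\end{equation}
The function $V$ is strictly convex, and it tends to $+\infty$ as $y$ leaves
compact subsets of $(0,\infty)^K$. It therefore has exactly one critical point
$\eta$, its minimizer. Write $\phi_{ab}=\phi_{ab}(\eta)$ and
$\phi_a=\phi_a(\eta)$. Then
\begin{equation}\label{eq:eta}
\eta_a(2-\phi_a)=w_a,\qquad
\sum_a\eta_a\phi_{ab}=w_b,\qquad
\sum_a\eta_a=\sum_a w_a.
\end{equation}
The first identity is \eqref{eq:grad} at $\eta$, the second follows from the
definition of $\phi_{ab}$, and the third follows by summing the first two. For
$m\equiv1$, the point $\eta$ is thus also the minimizer of $V$ on the simplex. So
$\eta$ and $\phi$ are the constants of \cite[Sections 3 and 4]{ABBP}.

Let $\bT$ be the countable set of finite rooted trees with types on the vertices,
up to isomorphism. Let $\bT_L$ be the finite set of those with at most $L$
vertices. We identify a type with the one-vertex tree of that type, so that $\pi$
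is a measure on $\bT$. For a vertex $u$ of $s\in\bT$, put
\[
d_s(u)=m_{a(u)}+\#\{\text{children of $u$ in $s$}\}.
\]

\begin{defn}[Stopped branching process]
Let $(\BP(x))_{x\ge0}$ be the Markov chain on $\bT$ with initial law $\pi$ in
which each vertex $u$ of the current tree $s$ gains a child of type $b$ at rate
$\phi_{a(u)b}\,d_s(u)$. Let $\tau$ be an independent exponential time of rate
$2$, and let $\varpi$ be the law of $\BP(\tau)$.
\end{defn}

Write $A$ for the generator. For $t\ne s$, the entry $A(s,t)$ is the total rate
of the births that turn $s$ into $t$, and each row sums to zero. The jump rate at
$s$ is $O(|s|)$, so the chain does not explode and $\varpi$ is a probability
measure on $\bT$.

\subsection{Local weak convergence for directed graphs}

The \emph{in-component} $C_n(v)$ is the subgraph of $\cG_n$ induced by $v$ and
all vertices with a directed path to $v$. It is rooted at $v$, carries its types,
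and is considered up to isomorphism. Trees in $\bT$ are viewed as directed graphs
with edges pointing toward the root.

Let $\mu_n$ be the law of $C_n(v)$, given $\cG_n$, for a uniformly chosen vertex
$v$. The directed local topology of \cite{GHL}, which is the one used in
\cite{ABBP}, inspects only the in-component of the root. Hence convergence of
$\mu_n$ in total variation implies local weak convergence.

\subsection{Local weak convergence for trees}

Suppose $m\equiv1$ and $\cG_0$ is a rooted tree, oriented toward its root. Then
$C_n(v)$ is the \emph{fringe} of $v$, the subtree formed by $v$ and its
descendants. Let $v^{(i)}$ be the $i$th ancestor of $v$. Let $\mu_n^k$ be the
law, given $\cG_n$, of the \emph{extended fringe}
\[
\big(C_n(v),C_n(v^{(1)}),\dots,C_n(v^{(k)})\big)
\]
of a uniformly chosen vertex. Missing ancestors contribute empty trees. This list
is equivalent to the list of successive differences used in \cite{ABBP}.

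For $s,t\in\bT$, let $Q(s,t)$ count the children of the root of $s$ whose fringe
is $t$. Following \cite{Aldous}, call $\varpi$ a \emph{fringe distribution} if
$\varpi Q=\varpi$. In that case
\begin{equation}\label{eq:sin}
\varpi^k(t_0,\dots,t_k)=\varpi(t_k)\prod_{i=1}^kQ(t_i,t_{i-1}),\qquad k\ge0,
\end{equation}
are consistent probability measures, as one sees by summing over $t_k$. They
determine the law of a nested sequence of trees. Its union is an infinite tree
with a single path to infinity, the \texttt{sin}-tree with fringe distribution
$\varpi$. Convergence to this tree \emph{in the extended fringe sense} means that
$\mu_n^k\to\varpi^k$ weakly for every $k$.

\subsection{Functionals of interest}

Fix $c\in(0,1)$. The graph-normalized PageRank scores of $\cG_n$ solve
\[
R_n(v)=1-c+c\sum_{u\to v}\frac{R_n(u)}{\operatorname{outdeg}(u)},
\]
where the sum runs over the edges into $v$. On a tree $t\in\bT$, define weights
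by $\omega(\text{root})=1$ and
$\omega(u)=\omega(\text{parent of }u)\,c/m_{a(u)}$, and set
\[
R(t)=(1-c)\sum_{u\in t}\omega(u).
\]
If $v$ is an arrival and $C_n(v)=t$, iterating the equation gives $R_n(v)=R(t)$.

\section{Main results: Tree networks}\label{sec:tree}

The following is the main theorem of \cite{ABBP}, where it is Theorem 3.5.

\begin{theorem}[Local weak convergence for trees]\label{thm:tree}
Let $m\equiv1$ and let $\cG_0$ be a rooted tree. Then $\varpi$ is a fringe
distribution and, almost surely,
\[
\|\mu_n^k-\varpi^k\|_{\TV}\longrightarrow0\qquad\text{for every }k\ge0.
\]
Thus $\cG_n$ converges almost surely, in the extended fringe sense, to the
\textup{\texttt{sin}}-tree with fringe distribution $\varpi$.
\end{theorem}

\section{Main results: Non-tree regime}\label{sec:nontree}

The out-degrees are now arbitrary. The next statement is
\cite[Theorem 4.3]{ABBP}.

\begin{theorem}[Local weak convergence for general out-degrees]\label{thm:general}
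Almost surely, $\|\mu_n-\varpi\|_{\TV}\to0$. Thus $\cG_n$ converges almost
surely, in the directed local weak sense, to $\BP(\tau)$.
\end{theorem}

We also give a short proof of its principal application, that the PageRank tail
exponent is the same for all types \cite[Theorems 3.9, 3.10(a) and 4.6(a)]{ABBP}.
Write $\pr_a$ when the root of $\BP$ has type $a$. Let $\lambda$ be the
Perron--Frobenius eigenvalue of the positive matrix
\[
M_{ab}=c\,\phi_{ab}+\phi_a\ind\{a=b\}.
\]
The matrix in \cite[Theorem 4.6]{ABBP} is the conjugate of $M$ by
$\operatorname{diag}(m)$, so it has the same eigenvalues.

\begin{theorem}[PageRank asymptotics]\label{thm:pr}
Let $\mathcal R=R(\BP(\tau))$.
\begin{enumerate}
\item[\textup{(a)}] Almost surely, for all $a$ and $r$,
\[
n^{-1}\#\{v\in\cG_n:\ a(v)=a,\ R_n(v)>r\}\longrightarrow\pi_a\pr_a(\mathcal R>r).
\]
\item[\textup{(b)}] There are constants $0<B_1\le B_2<\infty$ such that, for all
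$a$ and all $r\ge1$,
\[
B_1r^{-2/\lambda}\le\pr_a(\mathcal R>r)\le B_2r^{-2/\lambda}.
\]
\end{enumerate}
\end{theorem}

\section{Discussion}\label{sec:disc}

\subsection{Related work}

For one type, local limits were found by Rudas, T\'oth and Valk\'o \cite{RTV} in
the tree case and by Berger, Borgs, Chayes and Saberi \cite{BBCS} in general. The
PageRank exponent for one type is due to Banerjee and Olvera-Cravioto \cite{BO}.
For several types, the only earlier proof of Theorems~\ref{thm:tree}
and~\ref{thm:general} that we know is the one in \cite{ABBP}. The recent paper
\cite{BHHL} uses Theorem~\ref{thm:general} as an input.

Several of our ingredients are borrowed. The function $V$, its role as a Lyapunov
function, and Lemma~\ref{lem:shares} for constant $m$ are Jordan's \cite{Jordan}.
Absorbing the noise into a shifted sequence is a classical device in stochastic
approximation; see \cite{KC}. The idea of tracking the one-step drift of subtree
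counts comes from \cite{ABBP}. Formula \eqref{eq:sin} and the criterion that the
root has one child on average come from \cite{Aldous}.

The contraction step also has precedents. For expected degree counts, Deijfen,
van den Esker, van der Hofstad and Hooghiemstra \cite{DEHH} bound the error by a
contraction, and Dereich and M\"orters \cite{DM} read the recursion as a Markov
chain. Betken, D\"oring and Ortgiese \cite{BDO} characterize a limiting degree
law through a generator. Closest in spirit is the work of Dey, Maitra,
Manthripragada and Terlov \cite{DMMT} on duplication--divergence graphs. They
compare an empirical measure with the substochastic Euler scheme of a generator
killed outside a finite set. Here we apply a contraction pathwise to compensated
subtree counts. It gives almost sure convergence and identifies the limit in the
same step.

The function $U$ in Section~\ref{sec:pr} is the conditional mean, given the tree,
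of a functional that \cite{ABBP} studies on a percolated branching process.
Comparing $U$ with PageRank directly, and stopping at its first passage time,
replaces the moment induction and the Markov renewal theory used there.

\subsection{Scope and future work}

We do not revisit the results of \cite{ABBP} on mean PageRank, maximal degrees,
uniform attachment or sampling. As in \cite{ABBP}, the limit for general $m$
concerns in-components only. Our contraction step needs just the convergence of
the attachment rates. For sublinear attachment, that convergence is itself the
difficulty; see Ben-Hamou, Broutin and Cazaux \cite{BBC}.

\subsection{Organization of the proofs}

Section~\ref{sec:lwc} proves Theorem~\ref{thm:general} and deduces
Theorem~\ref{thm:tree}. Section~\ref{sec:pr} proves Theorem~\ref{thm:pr} and is
not needed for the local limit.

\section{Proofs: Local weak convergence}\label{sec:lwc}

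We use two standard facts.
\begin{enumerate}
\item[(F1)] Let $(X_n)$ be an adapted process in $\mathbb R^d$ whose increments
are bounded by a constant, and put
\[
\widehat X_n=\sum_{j<n}\E[X_{j+1}-X_j\mid\cF_j].
\]
Then $X_n-\widehat X_n=o(n)$ almost surely. This is the strong law for
martingales with bounded increments.
\item[(F2)] Let $\rho_n,\rho$ be probability measures on a countable set, with
$\liminf_n\rho_n(i)\ge\rho(i)$ for all $i$. Then
$\|\rho_n-\rho\|_{\TV}=\sum_i(\rho(i)-\rho_n(i))^+\to0$, by dominated
convergence.
\end{enumerate}
All asymptotic estimates below hold pathwise, outside a null set.

\subsection{Degree shares}

Let $D_n(a)$ be the total degree of the type $a$ vertices of $\cG_n$, and put
$Y_n=D_n/(2n)$. Given $\cF_n$ and that $v_{n+1}$ has type $b$, each of its edges
ends at $u$ with probability
\begin{equation}\label{eq:rule}
\frac{\kappa_{a(u)b}\deg(u,n)}{2n\,z_b(Y_n)}.
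\end{equation}

\begin{lemma}\label{lem:shares}
Almost surely, $Y_n\to\eta$.
\end{lemma}

\begin{proof}
Put $\widehat Y_n=\widehat D_n/(2n)$. By (F1), $Y_n-\widehat Y_n\to0$, so it
suffices to show $\widehat Y_n\to\eta$. The quantity $D_n(a)$ is at least the
number of type $a$ arrivals, which is $\pi_an+o(n)$, and at most
$2\bar mn+O(1)$. So for large $n$, both $Y_n$ and $\widehat Y_n$ lie in the box
$B=\prod_a[\pi_a/4,\,2\bar m]$, on which $V$ is smooth.

By \eqref{eq:rule} and \eqref{eq:grad},
\[
\E[D_{n+1}(a)-D_n(a)\mid\cF_n]=w_a+Y_n(a)\phi_a(Y_n)
=2Y_n(a)\big(1-\partial_aV(Y_n)\big).
\]
Therefore
\[
\widehat Y_{n+1}(a)-\widehat Y_n(a)
=\frac{Y_n(a)-\widehat Y_n(a)-Y_n(a)\,\partial_aV(Y_n)}{n+1}
=-\frac{\widehat Y_n(a)\,\partial_aV(\widehat Y_n)+o(1)}{n+1}.
\]
Let $h_n=V(\widehat Y_n)-V(\eta)\ge0$. Taylor's formula gives
\[
h_{n+1}=h_n-\frac{G(\widehat Y_n)+o(1)}{n+1},
\qquad\text{where }G(y)=\sum_a y_a\big(\partial_aV(y)\big)^2.
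\]

Fix $\eps>0$. The function $G$ is continuous and vanishes only at $\eta$, so
$G\ge2\delta$ on the compact set $B\cap\{V\ge V(\eta)+\eps\}$ for some
$\delta>0$. Thus, for large $n$, we have $h_{n+1}\le h_n-\delta/(n+1)$ whenever
$h_n\ge\eps$, and $h_{n+1}\le h_n+\eps$ in any case. Since $\sum1/n$ diverges,
$h_n$ falls below $\eps$ at some such $n$, and it never exceeds $2\eps$
afterwards. Hence $h_n\to0$, and the only limit point of $\widehat Y_n$ in $B$ is
$\eta$.
\end{proof}

\subsection{Subtree counts}

For $t\in\bT$, let $N_n(t)$ be the number of arrivals $v\in\cG_n$ with
$C_n(v)=t$. Fix $L\ge1$. Until the end of Section~\ref{sec:contract}, we restrict
the row vectors $N_n,\pi,\varpi$ and the matrix $A$ to the finite set $\bT_L$.
The restricted matrix has nonnegative off-diagonal entries and nonpositive row
sums.

\begin{lemma}\label{lem:drift}
The increments of $N_n$ are bounded by a constant, and almost surely
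\begin{equation}\label{eq:drift}
\E[N_{n+1}-N_n\mid\cF_n]=\pi+\frac{N_nA}{2n}+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $v\in\cG_n$ be an arrival. Its in-component consists of arrivals. It changes
only if $v_{n+1}$ sends an edge into it, and then it gains just the vertex
$v_{n+1}$, which has no incoming edges. In particular, an in-component outside
$\bT_L$ never enters $\bT_L$.

If $C_n(v)\in\bT_L$ contains $u$, then $v$ is reached from $u$ by a directed path
of length less than $L$ through arrivals. So $u$ lies in at most
$1+\bar m+\dots+\bar m^{L-1}$ such in-components. As $v_{n+1}$ has at most
$\bar m$ edges, the increments are bounded.

Now suppose $C_n(v)=s\in\bT_L$. Every edge into a vertex $u$ of $C_n(v)$ belongs
to $C_n(v)$, so $\deg(u,n)=d_s(u)$. By \eqref{eq:rule}, each edge of $v_{n+1}$
ends in $C_n(v)$ with probability $O(1/n)$. The edges are independent given the
type of $v_{n+1}$, so two or more end there with probability $O(n^{-2})$. The
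probability that $v_{n+1}$ has type $b$ and sends exactly one edge into $C_n(v)$,
ending at $u$, is therefore
\[
\pi_bm_b\,\frac{\kappa_{a(u)b}\,d_s(u)}{2n\,z_b(Y_n)}+O(n^{-2})
=\frac{\phi_{a(u)b}\,d_s(u)+o(1)}{2n},
\]
by Lemma~\ref{lem:shares}. On this event $u$ gains a child of type $b$. Hence,
uniformly in $v$ and in $s,t\in\bT_L$,
\[
\pr\big(C_{n+1}(v)=t\mid\cF_n\big)=\ind\{s=t\}+\frac{A(s,t)}{2n}+o(1/n).
\]
Sum this over the at most $n$ arrivals with in-component in $\bT_L$. Adding the
one-vertex in-component of $v_{n+1}$, whose law is $\pi$, gives \eqref{eq:drift}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}\label{sec:contract}

The chain $\BP$ never returns to $\bT_L$ after leaving it, so the law of $\BP(x)$
restricted to $\bT_L$ is $\pi e^{xA}$. Thus
$\varpi=\int_0^\infty2e^{-2x}\,\pi e^{xA}\,dx$. Integration by parts gives
$\varpi A=2\varpi-2\pi$, that is,
\begin{equation}\label{eq:resolvent}
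\varpi=\pi+\frac{\varpi A}{2}.
\end{equation}

Put $e_n=\widehat N_n-n\varpi$. By (F1) and Lemma~\ref{lem:drift},
$N_n-n\varpi=e_n+o(n)$. Subtracting \eqref{eq:resolvent} from \eqref{eq:drift},
\[
e_{n+1}=e_n+\frac{(N_n-n\varpi)A}{2n}+o(1)=e_n\Big(I+\frac A{2n}\Big)+o(1).
\]
For large $n$, the matrix $I+A/(2n)$ has nonnegative entries and row sums at most
one. It therefore does not increase the $\ell^1$ norm of a row vector, and
\[
\|e_{n+1}\|_1\le\|e_n\|_1+o(1).
\]
Hence $e_n=o(n)$. Since $L$ was arbitrary, almost surely
\begin{equation}\label{eq:lln}
N_n(t)/n\longrightarrow\varpi(t)\qquad\text{for every }t\in\bT.
\end{equation}
Finally $\mu_n(t)\ge N_n(t)/(n+n_0)$, and (F2) completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:tree}}

Let $m\equiv1$. The sum $\sum_sN_n(s)Q(s,t)$ counts the vertices with fringe $t$
whose parent is an arrival. These vertices are arrivals too, so the sum is at
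most $N_n(t)$. By \eqref{eq:lln} and Fatou's lemma, $\varpi Q\le\varpi$.

The total mass of $\varpi Q$ is the mean number of children of the root of
$\BP(\tau)$. For a root of type $a$, the value $d_{\BP(x)}(\text{root})$ is a
Yule process of rate $\phi_a$ started from one, with mean $e^{\phi_ax}$. By
\eqref{eq:eta} with $w=\pi$, the total mass is
\[
\sum_a\pi_a\,\E\big[e^{\phi_a\tau}-1\big]
=\sum_a\frac{2\pi_a}{2-\phi_a}-1=2\sum_a\eta_a-1=1.
\]
Hence $\varpi Q=\varpi$, and each $\varpi^k$ is a probability measure.

An arrival with fringe $t_k$ is the $k$th ancestor of exactly
$\prod_{i=1}^kQ(t_i,t_{i-1})$ vertices with extended fringe $(t_0,\dots,t_k)$.
So, by \eqref{eq:lln},
\[
\mu_n^k(t_0,\dots,t_k)\ge\frac{N_n(t_k)}{n+n_0}\prod_{i=1}^kQ(t_i,t_{i-1})
\longrightarrow\varpi^k(t_0,\dots,t_k).
\]
Now apply (F2). \qed

\section{Proofs: PageRank asymptotics}\label{sec:pr}

Part (a) of Theorem~\ref{thm:pr} follows from Theorem~\ref{thm:general}, because
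$R_n(v)=R(C_n(v))$ for every arrival whose in-component is a tree. We prove (b).

Let $g$ be a positive vector with $Mg=\lambda g$. By \eqref{eq:eta},
$(\eta M)_b=2\eta_b-(1-c)w_b<2\eta_b$. Pairing with $g$ shows that $\lambda<2$,
so $p:=2/\lambda>1$. Define
\[
U(t)=\sum_{u\in t}\omega(u)\,d_t(u)\,g_{a(u)},\qquad t\in\bT.
\]
Counting each child at its parent gives
\[
\sum_{u\in t}\omega(u)\,d_t(u)
=\sum_{u\in t}\omega(u)\,m_{a(u)}
+\frac1c\sum_{u\ne\text{root}}\omega(u)\,m_{a(u)}.
\]
Hence $U/R$ lies between two positive constants on $\bT$. It suffices to bound
the tail of $U(\BP(\tau))$ for large $r$, since the remaining values $r\ge1$ only
affect the constants.

When a vertex $u$ gains a child of type $b$, the value of $U$ increases by
$\omega(u)(g_{a(u)}+c\,g_b)$, which is at most $J:=2\max_bg_b$. Therefore
\[
(AU)(t)=\sum_{u\in t}\omega(u)\,d_t(u)\sum_b\phi_{a(u)b}\,(g_{a(u)}+c\,g_b)
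=\lambda U(t).
\]
Work under $\pr_a$ and write $U_x=U(\BP(x))$. Take $r\ge U_0=m_ag_a$, and let
$\sigma=\inf\{x:U_x>r\}$. This time is finite, because the number of children of
the root tends to infinity. Since $U_x$ is nondecreasing,
\[
\pr_a(U_\tau>r)=\pr_a(\sigma\le\tau)=\E_a\,e^{-2\sigma}.
\]
We apply optional stopping at $\sigma$ to two processes. Both are localized by
the exit times from the finite sets $\bT_L$, and both are bounded up to time
$\sigma$, since $U_\sigma\le r+J$.

\emph{Lower bound.} The process $e^{-\lambda x}U_x$ is a local martingale, so
$U_0\le(r+J)\,\E_a\,e^{-\lambda\sigma}$. By Jensen's inequality,
\[
\E_a\,e^{-2\sigma}\ge\big(\E_a\,e^{-\lambda\sigma}\big)^p
\ge\Big(\frac{U_0}{r+J}\Big)^p.
\]

\emph{Upper bound.} Let $F=(U+(p-1)J)^p$. The jumps of $U$ lie in $[0,J]$, so the
mean value theorem gives
\[
AF\le p\,(U+pJ)^{p-1}AU=2\,U\,(U+pJ)^{p-1}\le2F.
\]
The last step is the arithmetic--geometric mean inequality with weights $1/p$ and
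$1-1/p$. Thus $e^{-2x}F(\BP(x))$ is a local supermartingale, and
\[
r^p\,\E_a\,e^{-2\sigma}\le\big(U_0+(p-1)J\big)^p.
\]
The two bounds show that $\pr_a(U_\tau>r)$ is of order $r^{-2/\lambda}$. \qed

\end{document}
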